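# Rigidity of Spacetime Patterns: Faithful Generation versus Generalized Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rupe and Crutchfield compared two local presentations of spacetime patterns on cellular automaton examples. One revealed generalized symmetries but generated forbidden patches, while the other generated faithfully but lost the symmetries. We determine exactly when this conflict can be avoided, for all presentations and in every spacetime dimension of at least two. A homogeneous shift space has a faithful presentation with a periodic state field if and only if it is a periodic array of free wildcards. Every other homogeneous shift space needs uncountably many states, even if nonunifilar generators are allowed. A statistical counterpart shows that the mutual information between a lightcone and its exterior is either infinite or the logarithm of an integer. For domains of one-dimensional cellular automata, faithful presentations reduce the number of past lightcones by at most a constant factor. For the domain of Rule 18 they need exactly $3\cdot2^n-1$ states at depth $n$, which explains the 767 states previously found numerically.

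**Keywords:** Pattern, Computational mechanics, Spacetime, Extender set, Cellular automata

## I. Patterns and Their Generators

A crystal's unit cell tells us both which symmetries the crystal has and how to build it. In one dimension, finite-state machines do the same for patterns that mix order with randomness. Can a machine do both for a pattern in spacetime?

Rupe and Crutchfield [1] examined two candidates. The *local causal states* [2, 3] group past lightcones by the future lightcones that may follow them. They expose symmetries hidden in cellular automaton domains, but their transitions can generate forbidden patches. The $\mathtt V$ *presentation* uses a future that surrounds the past lightcone. In the computations of Ref. [1] it generated faithfully, but the partial and hidden symmetries of the domains disappeared from its state field. That evidence concerned two constructions and a few examples. It left open whether some other construction could do both jobs, and for which patterns.

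We answer both questions. Faithful generation and periodic states coexist precisely for periodic arrays of free wildcards, and these are the only homogeneous patterns with countable-state generators of any kind (Theorem 1). The same rigidity holds for ergodic random fields (Theorem 2). For cellular automaton domains we find the number of states needed at each finite depth, up to a constant factor (Theorem 3).

The closest earlier work in symbolic dynamics concerns *extender sets*, the sets of allowed completions of a patch [4]. Ormes and Pavlov [5] proved that a shift space is sofic if its cubes of some side $n$ have at most $n$ extender sets. Later work determined the possible growth rates of their number [6]. For homogeneous shifts in two or more dimensions, Corollary 2 strengthens soficity to an explicit classification.

Two ideas from probability also precede ours. Berbee [7] showed that the absolute regularity coefficient of an ergodic sequence has a limit governed by a period. Bradley [8] showed that, for stationary fields in two or more dimensions, absolute regularity over arbitrary separated sets forces finite-range dependence. Our proofs likewise extract a period and then repeat a local dependence along an unbounded interface. They use only a single cone and assume no mixing.

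## II. Local Presentations

Let $\mathcal A$ be a finite alphabet and $D\ge2$. A *field* is a map $x:\mathbb Z^D\to\mathcal A$, and shifts act by $(\sigma^vx)(u)=x(u+v)$. A field is *periodic* if a finite-index subgroup of shifts fixes it.

A *shift space* $\mathcal X$ is a nonempty closed invariant set of fields. A *patch* $a$ assigns symbols to a specified finite set of sites. Its *cylinder* $[a]$ is the set of fields in $\mathcal X$ extending it. We consider only nonempty cylinders.

Call $\mathcal X$ *homogeneous* if it has a dense orbit and is the support of an invariant probability measure. The support of any ergodic random field is homogeneous. So is the spacetime shift of any cellular automaton domain (Sec. V).

### A. Lightcone Geometry

Write sites as $(r,t)$ and let $\tau=(0,1)$. For an integer speed $c\ge1$, the past and future lightcones at the origin are
$$P=\{(r,t):\|r\|_\infty\le-ct\},\qquad P^+=(-P)\setminus\{0\}.$$
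Thus $P=\bigcap_jH_j$, where $H_j=\{f_j\le0\}$ and there is one integer linear form $f_j$ for each facet.

Sections II–IV apply to any cone of this form whose real counterpart has nonempty interior and contains no line. For a general cone, put $t=\sum_jf_j$ and take any $\tau\in\mathbb Z^D$ with all $f_j(\tau)>0$. We use three facts.

- **(G1)** The sets $P+k\tau$ increase with $k\in\mathbb Z$. Their union is $\mathbb Z^D$ and their intersection is empty. Also $t(\tau)>0$, $t\le0$ on $P$, and each set $P\cap\{t\ge-s\}$ is finite.
- **(G2)** For each $j$ there is $e_j\in\mathbb Z^D$ with $f_j(e_j)=0$, $t(e_j)>0$, and $f_i(e_j)>0$ for $i\ne j$. Hence, for every finite $M$ and all large $n$,
$$M\cap(P+ne_j)=M\cap H_j.$$
- **(G3)** The forms $f_j$ span the dual space.

For (G2), take $-e_j$ in the relative interior of the $j$th facet. This requires $D\ge2$. Replacing $e_j$ by a positive multiple puts it in any prescribed finite-index subgroup.

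For $S\subseteq\mathbb Z^D$, the *splice* $x_Sy$ equals $x$ on $S$ and $y$ elsewhere. A set $Y$ of fields *splits across $S$* if $x_Sy\in Y$ for all $x,y\in Y$. Splitting survives closure, and it survives restriction to the fields extending a given patch.

The sets across which $Y$ splits form a Boolean algebra, because $x_{S^c}y=y_Sx$ and $x_{S\cap S'}y=(x_Sy)_{S'}y$. If a closed $Y$ splits across every block of a partition of $\mathbb Z^D$, then it is the product of its restrictions to the blocks. To see this, splice one block at a time and take the limit.

Similarly, a measure *splits across $S$* if the field on $S$ is independent of the field on $S^c$. These sets also form a Boolean algebra.

### B. Faithful Generators

The *forward fringe* is $\Delta=(P+\tau)\setminus P$. Its translates $\Delta+k\tau$ partition spacetime. Consider a directed graph whose edges are labeled by elements of $\mathcal A^\Delta$. A bi-infinite path spells a field: its edge from step $k$ to step $k+1$ supplies the symbols on $\Delta+k\tau$. The graph is a *generator* of $\mathcal X$ if it spells exactly the fields of $\mathcal X$. Its vertices are its *states*.

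For a state $\xi$, let $R_\xi$ be the set of fields spelled by paths that visit $\xi$ at step 0. Two such paths can be joined at $\xi$. Therefore
$$\mathcal X=\bigcup_\xi R_\xi,\qquad\text{and each }R_\xi\text{ splits across }P.\tag{1}$$

A *local presentation* is any map $\eta$ from the allowed pasts $x|_P$ to a set of states. The *state field* of $x$ is $v\mapsto\eta((\sigma^vx)|_P)$. Each $x\in\mathcal X$ contributes an edge, labeled $x|_\Delta$, from its state at $0$ to its state at $\tau$. The presentation is *faithful* if this graph generates $\mathcal X$. Equivalently, concatenating fringes along its transitions never produces a forbidden patch.

Reference [1] also concatenates sideways fringes. We require faithfulness only for forward ones, which makes the impossibility results stronger. Pasts and fringes have infinite depth until Sec. III C.

The local causal state of a past is its set of continuations on $P^+$. At infinite depth the $\mathtt V$ shape is all of $P^c$, so the $\mathtt V$ state of a past is its set of continuations on $P^c$. The usual Myhill–Nerode argument gives the following.

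**Lemma 1.** *The $\mathtt V$ presentation is faithful, and every faithful local presentation refines it.*

*Proof.* Suppose $x\in\mathcal X$ follows a given path up to step $k$, and $y\in\mathcal X$ realizes the next edge at that step. They have the same $\mathtt V$ state at $k\tau$, so $z=x_{P+k\tau}y$ lies in $\mathcal X$. The next state of $z$ is obtained by keeping the continuations that carry the new fringe and then deleting that fringe. It therefore equals the next state of $y$. By induction every finite path is realized, and compactness gives faithfulness.

Conversely, two fields with the same state $\xi$ in a faithful presentation both lie in $R_\xi$. By Eq. (1), pasts with the same state have the same continuations. ∎

### C. Wildcards and Tiles

A *wildcard pattern* is the union of the translates of
$$Y=\prod_{v\in\mathbb Z^D}\mathcal A_v,$$
where $v\mapsto\mathcal A_v$ is a periodic family of nonempty subsets of $\mathcal A$. These are the stochastic symmetries of Ref. [1] in which the wildcards are entirely unconstrained. An exact symmetry is the case in which every $\mathcal A_v$ is a single symbol.

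We also need a larger class. Let $\Gamma\le\mathbb Z^D$ have finite index. Two sites lie in the same *$\Gamma$-tile* if they belong to the same half-spaces $H_j+\gamma$, $\gamma\in\Gamma$. If $f_j(\Gamma)=m_j\mathbb Z$ with $m_j>0$, the tiles are the level sets of $(\lceil f_j/m_j\rceil)_j$. Each tile is therefore a finite Boolean combination of these half-spaces, and it is finite by (G3). The cone $P$ is a union of tiles. The $\mathbb Z^D$-tiles are single sites.

A *tile pattern* is the union of the translates of a nonempty $\Gamma$-invariant product $Y=\prod_QB_Q$, where $Q$ ranges over the $\Gamma$-tiles and $B_Q\subseteq\mathcal A^Q$. In either class, the finitely many distinct translates of $Y$ are the *phases*. By Baire's theorem, each phase has nonempty interior in $\mathcal X$, and these interiors have dense union.

## III. Topological Patterns

### A. Synchronization across a Lightcone

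In one dimension, every irreducible sofic shift has a synchronizing word, whose occurrence decouples past from future [9]. The spacetime analog is a cylinder that splits across $P$. A single such cylinder already determines the form of the whole pattern.

**Proposition 1.** *Let $\mathcal X$ be homogeneous.*

*(a) Some cylinder splits across $P$ if and only if $\mathcal X$ is a tile pattern.*

*(b) The cylinders that split across $P$ have dense union if and only if $\mathcal X$ is a wildcard pattern.*

*Proof.* In a tile pattern, every cylinder contained in $Y$ splits across $P$. In a wildcard pattern, every cylinder contained in any phase does. This proves both "if" statements.

Now suppose $U=[w]$ splits across $P$, and let $W$ be the support of $w$. Say that $w$ occurs at $v$ in $x$ if $\sigma^vx\in U$. For a patch $a$, define
$$N(a)=\{v:[a]\cap\sigma^{-v}U\ne\emptyset\},\qquad N=N(w)=-N.$$
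We repeatedly use the rule
$$\left.\begin{array}{l}v\in N(a),\quad \operatorname{supp}a\subseteq P+v\\ u\in N,\quad (W+u)\cap P=\emptyset\end{array}\right\}\ \Longrightarrow\ v+u\in N(a).\tag{2}$$
To prove it, take $x\in[a]$ with $w$ at $v$, and $y$ with $w$ at both $v$ and $v+u$. Then $x_{P+v}y$ lies in $[a]$ and has $w$ at $v+u$.

Every cylinder has positive invariant measure. So, by Poincaré recurrence, each cylinder meets its translate by $nu$ for infinitely many $n>0$, whatever the vector $u$.

*First, we find a temporal period.* Choose $n_0\ge1$ so that $W\subseteq P+n\tau$ and $(W+n\tau)\cap P=\emptyset$ for all $n\ge n_0$. The set $T=\{n\ge n_0:n\tau\in N\}$ is nonempty by recurrence and closed under addition by (2). It thus contains all large multiples of $p=\gcd T$. Put $g=p\tau$. Then
$$v\in N(a)\ \Longrightarrow\ v+kg\in N(a)\text{ for all large }k.\tag{3}$$
Indeed, recurrence of $[a]\cap\sigma^{-v}U$ gives arbitrarily large $n\in T$ with $v+n\tau\in N(a)$. Fix one with $\operatorname{supp}a\subseteq P+v+n\tau$, and apply (2) to each $u\in T\tau$.

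*Second, we find a lattice of periods.* Let
$$\Gamma=\{u:u+kg\in N\text{ for all large }k\}.$$
It contains $g$, it contains $N$ by (3), and it is closed under addition by (2). Every vector has a positive multiple in $N=-N$. Hence $\Gamma$ is a group, and $\mathbb Z^D/\Gamma$ is a finitely generated torsion group. So $\Gamma$ has finite index.

*Third, $N$ contains every $\gamma\in\Gamma$ with $t(\gamma)$ sufficiently large.* Let $Z=\{v:t(v)=0\}$. Take a maximal set $B_0\subseteq Z$ for which the sets $\sigma^{-b}U$, $b\in B_0$, are disjoint. It is finite, since these sets have equal positive measure. Maximality gives $Z=B_0+(N\cap Z)$, so $N\cap Z$ is infinite.

By (G1), the set
$$N'=\{u\in N\cap Z:(W+u)\cap P=\emptyset\}$$
omits only finitely many elements of $N\cap Z$. Since $Z+\mathbb Zg$ has finite index, there is a finite set $B$ with $\mathbb Z^D=B+N'+\mathbb Zg$.

Write $\gamma=b+u+kg$ accordingly. Then $b\in B\cap\Gamma$, and $k$ is large when $t(\gamma)$ is. For large $k$, each of the finitely many $b\in B\cap\Gamma$ satisfies $b+kg\in N$ and $W\subseteq P+b+kg$. Rule (2) now gives $\gamma\in N$.

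*Fourth, we slide the cone along a facet.* Let $Y$ be the closure of $\bigcup_{\gamma\in\Gamma}\sigma^{-\gamma}U$. Its finitely many translates cover a dense orbit, and so they cover $\mathcal X$.

Let $a$ be a restriction of a field in $Y$. Then $N(a)$ meets $\Gamma$, and by (3) it contains some $v\in\Gamma$ with $\operatorname{supp}a\subseteq P+v$. The third step and (2), applied with $u=\gamma-v$, show that $N(a)$ contains every $\gamma\in\Gamma$ with $t(\gamma)$ large.

Take $x,y\in Y$, a finite set $M$, and $e_j\in\Gamma$ as in (G2). For large $n$ there are fields $x',y'$ with $w$ at $ne_j$ that agree on $M$ with $x,y$, respectively. Their splice across $P+ne_j$ lies in $\sigma^{-ne_j}U\subseteq Y$, and it agrees with $x_{H_j}y$ on $M$. Since $Y$ is closed, it splits across $H_j$. By $\Gamma$-invariance it splits across every $\Gamma$-tile. This proves (a).

*Finally, suppose that the splitting cylinders have dense union.* Write $Y=\prod_QB_Q$ as in (a), and fix $v$, $j$, and a tile $Q$. The cylinders that split across $P+v$ also have dense union. So some cylinder $[w']\subseteq Y$ splits across $P+v$.

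For large $n$, the tile $Q'=Q-ne_j$ misses the support of $w'$ and satisfies $Q'\cap(P+v)=Q'\cap(H_j+v)$. The restriction of $[w']$ to $Q'$ is all of $B_{Q'}$. Hence $B_{Q'}$ splits across $H_j+v$, and so does its translate $B_Q$. Thus $Y$ splits across every $H_j+v$, and so across every single site. This proves (b). ∎

### B. Generation versus Symmetry

**Theorem 1.** *For a homogeneous shift space $\mathcal X$ in dimension $D\ge2$, the following are equivalent.*

1. *$\mathcal X$ has a generator with finitely or countably many states.*
2. *Some faithful local presentation has a periodic state field on some field with dense orbit.*
3. *$\mathcal X$ is a wildcard pattern.*
4. *The $\mathtt V$ states are finite in number, partition the pasts exactly as the local causal states do, and give a periodic state field on a dense $G_\delta$ set of fields.*

*Proof.* Assume 1. By Eq. (1), $\mathcal X$ is a countable union of closed sets $\overline{R_\xi}$ that split across $P$. The same holds under 2: a periodic state field takes finitely many values, so finitely many sets $R_\xi$ cover a dense orbit. In both cases, Baire's theorem shows that the interiors of these closed sets have dense union. Every cylinder inside one of them splits, and Proposition 1(b) gives 3.

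Now assume 3, with $\Gamma$-invariant phases $Y_i=\prod_v\mathcal A_{i,v}$. No phase contains another, since iterating $\sigma^vY_i\subseteq Y_i$ up to a multiple of $v$ in $\Gamma$ forces equality. So for $i\ne k$ there is a coset of $\Gamma$ on which $\mathcal A_{i,v}\not\subseteq\mathcal A_{k,v}$. This coset meets $P^+$, and every translate of $P$, in infinitely many sites. Using a different site for each $k$, we can alter any field of $Y_i$ at arbitrarily distant sites of such a region so that its restriction to the region is incompatible with every other phase.

For a past $\ell$, put $J(\ell)=\{i:\ell\in Y_i|_P\}$. Its continuations on $S=P^+$ or $S=P^c$ form the set $\bigcup_{i\in J(\ell)}Y_i|_S$. By the preceding paragraph this set determines $J(\ell)$. Both presentations are therefore the finite-valued map $J$.

The same paragraph shows that, for each $v$, the fields whose restriction to $P+v$ fits only one phase are dense. They also form an open set. On the intersection of these sets over all $v$, the state field is $\Gamma$-periodic. This gives 4.

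Finally, 4 implies 1 and 2 by Lemma 1, since the fields with dense orbit also form a dense $G_\delta$ set. ∎

The conflict observed in Ref. [1] therefore cannot be removed by choosing another shape for the future. The one stochastic example there on which both presentations showed the symmetry, the unconstrained $0$-wildcard checkerboard, belongs to the class in item 3.

### C. Finite Depth

Reconstructions use truncated cones. Define
$$L_n=P\cap\{t\ge-n\},\qquad \mathtt V_{n,m}=\big((P+m\tau)\setminus P\big)\cap\{t\ge-n\}.$$
For $D=2$, $c=1$, and $m\le n$, the set $\mathtt V_{n,m}$ is the union of $m$ left, right, and forward fringes used in Ref. [1]. Let $\Xi_{n,m}$ be the set of classes of allowed patches on $L_n$ that have equal continuations on $\mathtt V_{n,m}$. A partition of these patches is *faithful to depth $m$* if it refines $\Xi_{n,m}$.

**Lemma 2.** *Let $\mathcal X$ be homogeneous. Let $S_k\subseteq P$ be finite and $S_k'\subseteq P^c$, with each site in $S_k\cup S_k'$ for all large $k$. If the patches on $S_k$ have at most $K$ distinct continuation sets on $S_k'$, for every $k$, then $\mathcal X$ is a wildcard pattern.*

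*Proof.* Classify fields by the continuation set of their restriction to $S_k$. List the resulting closed classes as $R_{k,1},\dots,R_{k,K}$, with repeats if needed. Along a subsequence, each converges in the Hausdorff metric to a closed set $R_i$, and these limits cover $\mathcal X$.

Given $x,y\in R_i$, choose $x^k,y^k\in R_{k,i}$ converging to them. Some $z^k\in R_{k,i}$ agrees with $x^k$ on $S_k$ and with $y^k$ on $S_k'$. Then $z^k\to x_Py$, so $R_i$ splits across $P$. Baire's theorem and Proposition 1(b) finish the proof. ∎

Conversely, a wildcard pattern with $q$ phases has at most $2^q-1$ continuation sets for any two disjoint regions. This is because the compatible phases determine the continuations. We obtain the following dichotomy.

**Corollary 1.** *For homogeneous $\mathcal X$, the numbers $|\Xi_{n,m}|$ are bounded if $\mathcal X$ is a wildcard pattern. Otherwise they tend to infinity as $\min(n,m)\to\infty$.*

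The *extender set* of a patch is its set of continuations on the entire complement of its support.

**Corollary 2.** *A homogeneous shift space in dimension $D\ge2$ has at most $n$ extender sets on the cube of side $n$, for some $n$, if and only if it is a wildcard pattern.*

*Proof.* Ormes and Pavlov [5] proved that this hypothesis gives a uniform bound on the number of extender sets on all sufficiently large rectangular boxes. Apply Lemma 2 with the cone $P=(-\infty,0]^D$, the boxes $S_k=[-k,0]^D$, and $S_k'=P^c$. For the converse, take $n\ge2^q$. ∎

## IV. Statistical Patterns

A measure can carry structure that its support does not, so statistical patterns need a separate argument. A *tile measure* is the uniform average of the translates of a $\Gamma$-invariant probability measure under which the $\Gamma$-tiles are independent. It is a *wildcard measure* if all the sites are independent under that $\Gamma$-invariant measure. The distinct translates are again called phases. Logarithms have base 2.

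**Theorem 2.** *Let $\mu$ be an ergodic shift-invariant probability measure on $\mathcal A^{\mathbb Z^D}$, with $D\ge2$.*

*(a) Exactly one of the following holds: $\mu$ is a tile measure, or $\mu$ is singular to every product of probability measures on $\mathcal A^P$ and $\mathcal A^{P^c}$.*

*(b) The following are equivalent:*

1. *The mutual information $I$ between the fields on $P$ and $P^c$ is finite.*
2. *These two fields are conditionally independent given some countable-valued random variable.*
3. *$\mu$ is a wildcard measure.*

*In that case $I=\log q$, where $q$ is the number of phases.*

We first need a substitute for splicing. Say that a measure *overlaps* if it is not singular to some product $\alpha\times\beta$ as in (a). Let $\Sigma_S(x,y)=(x_Sy,y_Sx)$. A measure $\nu$ splits across $S$ exactly when $\nu\times\nu$ is $\Sigma_S$-invariant. A function is *local* if it depends on finitely many sites.

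**Lemma 3.** *If $\nu$ overlaps, there is a $\Sigma_P$-invariant measure $\lambda\le\nu\times\nu$ of mass $\delta>0$.*

*Suppose also that $\sigma^v$ preserves $\nu$, and let $\lambda_v$ be the image of $\lambda$ under $\sigma^{-v}\times\sigma^{-v}$. Let $\psi$ be within $\varepsilon$ in $L^1(\nu)$ of a function $\psi^-$ of the sites in $P+v$, and also of a function $\psi^+$ of the remaining sites. Then*
$$\int|\psi(x)-\psi(y)|\,d\lambda_v\le4\varepsilon.\tag{4}$$

*Proof.* Choose $0\le\kappa\le1$ with positive integral such that $\nu\ge\kappa\cdot(\alpha\times\beta)$. Write $x=(\ell,z)$ and $y=(\ell',z')$ for the parts inside and outside $P$. Let $\lambda$ have density
$$\kappa(\ell,z)\,\kappa(\ell',z')\,\kappa(\ell,z')\,\kappa(\ell',z)$$
with respect to $(\alpha\times\beta)^2$. It is $\Sigma_P$-invariant and dominated by $\nu\times\nu$. Two applications of the Cauchy–Schwarz inequality bound its mass below by $(\int\kappa)^4$.

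The translate $\lambda_v$ is also dominated by $\nu\times\nu$, and it is $\Sigma_{P+v}$-invariant. Hence
$$\int|\psi^-(x)-\psi^+(y)|\,d\lambda_v=\int|\psi^-(x)-\psi^+(x)|\,d\lambda_v\le2\varepsilon.$$
Replacing $\psi^-$ and $\psi^+$ by $\psi$ on the left costs at most another $2\varepsilon$. ∎

*Proof of Theorem 2.* A tile measure dominates a positive multiple of a phase that splits across $P$, so it overlaps. Conversely, suppose that $\mu$ overlaps.

*First, the remote past records only a finite phase.* Let $\mathcal F_S$ be the sigma-algebra generated by the sites in $S$, and put $\mathcal T=\bigcap_k\mathcal F_{P-k\tau}$. All shifts preserve $\mathcal T$, because every translate of $P$ contains $P-k\tau$ for large $k$. Choose a bounded $\mathcal T$-measurable function $\psi$ that generates $\mathcal T$ modulo null sets.

Apply Lemma 3 to $\mu$ with $\psi^-=\psi$, a local approximation $\psi^+$, and $v=-k\tau$ for large $k$. Markov's inequality gives
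$$(\mu\times\mu)\{|\psi(x)-\psi(y)|\le\sqrt\varepsilon\}\ge\delta-4\sqrt\varepsilon.$$
Letting $\varepsilon\to0$ shows that the law of $\psi$ has a point mass. So $\mathcal T$ has an atom. Its translates are atoms of equal measure, hence finite in number, and by ergodicity they have full measure.

Let $\Gamma$ be the common stabilizer of these atoms, and let $\nu_1,\dots,\nu_q$ be the conditional measures on them. These measures are $\Gamma$-invariant translates of one another, and their average is $\mu$. Fix a positive multiple $g\in\Gamma$ of $\tau$.

Since $\mathcal T$ is trivial under $\nu_i$, reverse martingale convergence gives $\nu_i(A\mid\mathcal F_{P-k\tau})\to\nu_i(A)$ in $L^1$ for every event $A$. A finite window moved repeatedly by $-g$ eventually stays inside each $P-k\tau$. Therefore $\sigma^g$ is mixing for every $\nu_i$.

*Second, we obtain ergodicity along the facets.* Let $\nu$ be any $\Gamma$-invariant measure that overlaps and for which $\sigma^g$ is mixing. We claim that $\sigma^e$ is ergodic for $\nu$ whenever $e\in\Gamma$ and $t(e)>0$.

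Let $\psi$ be bounded and $\sigma^e$-invariant, and let $\psi^-$ be a local function within $\varepsilon$ of it. For every large $k$, the window of $\psi^-$ lies in $P+kg$. Given such a $k$, the window of $\psi^+=\psi^-\circ\sigma^{ne}$ lies outside $P+kg$ for large $n$, and $\psi^+$ is still within $\varepsilon$ of $\psi$. So Eq. (4) holds with $v=kg$ for all large $k$.

If $\varphi$ is the density of $\lambda$ with respect to $\nu\times\nu$, then $\lambda_{kg}$ has density $\varphi\circ(\sigma^{kg}\times\sigma^{kg})$. Letting $k\to\infty$ and using mixing gives
$$\delta\int|\psi(x)-\psi(y)|\,d(\nu\times\nu)\le4\varepsilon.$$
As $\varepsilon$ is arbitrary, $\psi$ is constant, which proves the claim.

Now regard $\nu\times\nu$ as a measure on fields over the alphabet $\mathcal A\times\mathcal A$. It is $\Gamma$-invariant, it overlaps, and it is mixing along $g$. The claim applies to it too, so $\sigma^e\times\sigma^e$ is ergodic for $\nu\times\nu$.

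*Third, we slide the cone along a facet.* Keep the same $\nu$, take $e_j\in\Gamma$, and let $\chi$ be a local function of pairs of fields. By (G2), $\chi\circ\Sigma_{P+ne_j}=\chi\circ\Sigma_{H_j}$ for all large $n$. For those $n$,
$$\int(\chi-\chi\circ\Sigma_{H_j})\,d\lambda_{ne_j}=0.$$
Average over $n$. By the second step and the mean ergodic theorem, the averaged densities converge to the constant $\delta$. Hence $\nu\times\nu$ is $\Sigma_{H_j}$-invariant, and $\nu$ splits across $H_j$.

At least one $\nu_i$ overlaps, because their average does. That $\nu_i$ splits across every $H_j+\gamma$ with $\gamma\in\Gamma$, so its $\Gamma$-tiles are independent. This proves (a).

*Finally, we prove (b).* Finite mutual information implies that $\mu$ is absolutely continuous with respect to the product of its marginals on $P$ and $P^c$. Item 2 implies the same, since it writes $\mu$ as a countable mixture of products whose factors are absolutely continuous with respect to those marginals.

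In either case, every $\nu_i$ overlaps. By the third step, every translate of $\nu_1$ splits across every $H_j$. So $\nu_1$ splits across every $H_j+v$, and its sites are independent.

Conversely, two distinct phases of a wildcard measure have different one-site laws on some coset of $\Gamma$. By the law of large numbers, the phase is almost surely determined by the field on $P$, and also by the field on $P^c$. Given the phase, these fields are independent. This proves item 2 and gives $I=\log q$. ∎

The state of a hidden Markov generator makes earlier and later fringes conditionally independent. So only wildcard measures have countable-state generators. Moreover, unless $\mu$ is a tile measure, the output law of every such generator is singular to $\mu$.

## V. Cellular Automaton Domains

Now let $D=2$, and let $\Phi$ be a cellular automaton of radius $c$. A *domain* [10, 11] is a finite cycle of irreducible sofic shifts $\Lambda_i$ with $\Phi(\Lambda_i)=\Lambda_{i+1}$. Factor maps cannot increase entropy, so the $\Lambda_i$ share one entropy $h$. The domain's spacetime shift $\mathcal X$ consists of the bi-infinite orbits whose row $t$ lies in $\Lambda_{i+t}$ for some fixed $i$.

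This shift is homogeneous. Every allowed patch is produced by a word of $\Lambda_0$ in an earlier row, and any two such words occur in a common configuration. This gives a dense orbit. Each $\Lambda_i$ has a unique measure of maximal entropy $m_i$, which has full support [12]. An invariant lift of $m_{i+1}$ to $\Lambda_i$ has entropy at least $h$, so $\Phi m_i=m_{i+1}$. Giving row $t$ the law $m_{i+t}$ and averaging over $i$ yields an invariant measure with support $\mathcal X$.

Two orbits of a deterministic rule cannot differ at exactly one site. So $\mathcal X$ is a wildcard pattern only if it is an exact symmetry. By Theorem 1, *the exactly symmetric domains are the only ones with a presentation that is both faithful and symmetric*.

We can say more at finite depth, using the counting principle behind Moore's Garden of Eden theorem [13]. Let $G_i$ be the minimal right-resolving graph presenting $\Lambda_i$, with $q_i$ vertices, and put $K=\sum_iq_i^2$. A patch on $L_n$ is determined by its earliest row, or *base*, which has length $2cn+1$. Let $W_n$ be the number of allowed bases.

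**Theorem 3.** *For every domain, every $n\ge0$, and every $m\ge2$, each state in $\Xi_{n,m}$ contains at most $K$ pasts. Consequently*
$$W_n/K\le|\Xi_{n,m}|\le W_n,\qquad\log|\Xi_{n,m}|=2cnh+O(1),$$
*uniformly in $m$. If $(2cn+1)h>\log K$, then no depth-$n$ presentation that is faithful to depth 2 has a periodic state field on a field with dense orbit.*

*Proof.* First, fix a patch on $\mathtt V_{n,m}$. For each past compatible with it, choose a field containing both. Row $-n$ of this field lies in some $\Lambda_i$. Choose a path in $G_i$ that spells this row on $|r|\le c(n+m)$. Record $i$ and the two endpoints of the path. There are at most $K$ possible records.

Second, suppose two different pasts have the same record. Extend their paths by the same infinite paths on the left and right. This gives distinct configurations $y,y'\in\Lambda_i$ that agree for $|r|>cn$. Evolve both from time $-n$. Within the triangle $L_n\cup\mathtt V_{n,m}$ they reproduce the chosen fields, so they agree on $\mathtt V_{n,m}$.

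A site $(r,t+1)$ outside the triangle has $|r|>c(m-t-1)$. Its inputs $(r',t)$ then satisfy
$$|r'|>c(m-t-2)\ge-ct,$$
so they lie outside $L_n$. By induction, the two evolutions agree outside $L_n$ through time 1. Thus $\Phi^{n+1}y=\Phi^{n+1}y'$.

Third, compose the labeling of $G_i$ with $\Phi^{n+1}$. This is a factor map from an irreducible shift of finite type of entropy $h$ onto a shift of entropy $h$. Such a map cannot identify two distinct points that differ in only finitely many coordinates [9, Theorem 8.1.16]. Our two paths contradict this.

At most $K$ pasts are therefore compatible with a given patch on $\mathtt V_{n,m}$. All pasts in one state share such a patch, which proves the first assertion and the two bounds. By the Perron–Frobenius theorem, $G_i$ has $\Theta(2^{hk})$ paths of length $k$. Each allowed word labels between $1$ and $q_i$ of them, so $W_n=\Theta(2^{2cnh})$.

Finally, suppose a presentation faithful to depth 2 gives some field $x$ with dense orbit a state field with only $M$ distinct translates. Every word of $\Lambda_0$ of length $k(2cn+1)$ occurs in a row of $x$. It is the concatenation of the bases of $k$ lightcones. Their states form one of at most $M$ sequences, and each state allows at most $K$ bases. So there are at most $MK^k$ such words. Letting $k\to\infty$ gives $(2cn+1)h\le\log K$. ∎

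A faithful state thus retains all but at most $\log K$ bits of its past lightcone, however deep the lightcone is.

## VI. Case Study: The Domain of Rule 18

The domain $\Lambda$ of elementary Rule 18 consists of the binary configurations whose 1s all lie on even sites or all lie on odd sites. Using past depth 8 and future depth 3, Ref. [1] reconstructed three local causal states and 767 $\mathtt V$ states. Both counts have exact forms at every depth.

**Proposition 2.** *Consider the domain of Rule 18 with past depth $n\ge1$. For every future depth $m\ge1$ there are exactly three local causal states. For every $m\ge2$, each past is its own $\mathtt V$ state, and*
$$|\Xi_{n,m}|=3\cdot2^n-1.$$

*Proof.* The word $11$ does not occur in $\Lambda$. On the remaining neighborhoods, Rule 18 agrees with the linear rule
$$x^r_{t+1}=x^{r-1}_t+x^{r+1}_t\pmod2.$$
Hence $\mathcal X=Y_0\cup Y_1$, where $Y_j$ is the vector space of solutions supported on $r+t\equiv j\pmod 2$. A row supported on one parity class has exactly two preimages supported on the other class. They differ by the indicator of that class.

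First, given $x\in Y_j$, keep its rows $t\ge1$ and rebuild rows $0,-1,-2,\dots$ in order. Suppose row $1-k$ vanishes on $|r|\le k-1$, which is no condition when $k=0$. Each of its two preimages is then constant on the sites of the relevant parity in $|r|\le k$, so one of them vanishes there. This produces a field in $Y_j$ with zero past and the same future lightcone as $x$. By linearity, every past in $Y_j$ occurs with every future lightcone in $Y_j$.

A nonzero past determines $j$, while the zero past fits both values. The future sets of $Y_0$ and $Y_1$ are incomparable already at time 1. So the states are these two sets and their union.

Second, suppose two fields agree on $\mathtt V_{n,2}$, and let $z$ be their difference. We show that $z^r_t=0$ for $|r|\le2-t$, by downward induction from $t=1$ to $t=-n$. For $t=1$ these sites lie in $\mathtt V_{n,2}$. If the claim holds at $t+1$, then $z^{r-1}_t=z^{r+1}_t$ for $|r|\le1-t$. The adjacent sites $r=1-t$ and $r=2-t$ of row $t$ lie in $\mathtt V_{n,2}$, so the claim follows at $t$.

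Distinct pasts therefore have disjoint continuation sets. There are $2^{n+1}$ bases supported on one parity class and $2^n$ on the other, with only the zero word in common. This gives $2^{n+1}+2^n-1$ states. ∎

At $n=8$ the formula gives 767. The $\mathtt V$ states reported in Ref. [1] are thus the complete list of allowed past lightcones, with none merged. The local causal states form a checkerboard wherever the past is nonzero, because the past tells the future lightcone nothing except its parity.

## VII. Conclusions

In one dimension, finite-state generators describe all sofic shifts. Among homogeneous patterns in spacetime, even countable-state generators describe only periodic arrays of free wildcards. The same boundary separates finite from infinite mutual information across a lightcone. The trade-off found by Rupe and Crutchfield is therefore a property of the patterns, independent of how the states are defined.

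For cellular automaton domains, the memory needed for faithful generation grows at exactly $2ch$ bits per unit of depth. For general homogeneous shifts outside the wildcard class, Corollary 1 shows that this memory diverges but gives no rate. It also remains open which domains have periodic local causal states. Appendix B shows that not all do.

## Appendix A: Examples and Hypotheses

*Dimension.* The Even Shift is a homogeneous one-dimensional shift with a two-state generator, and it is not a wildcard pattern. So $D\ge2$ is necessary.

*Homogeneity.* Consider the binary fields that contain at most one 1. This shift has a dense orbit and two $\mathtt V$ states, according to whether the past contains the 1. It is countably infinite, whereas wildcard patterns are finite or uncountable. So a dense orbit alone does not suffice in Theorem 1.

*Tiles that are not wildcards.* Take $D=2$, $c=1$, and $\Gamma=2\mathbb Z\times2\mathbb Z$. The tiles are the dominoes $\{(r,t),(r,t-1)\}$ with $r+t$ even. Let $Y$ consist of the binary fields that are constant on each domino. Since $Y$ does not split across single sites, the last step in the proof of Proposition 1 shows that the resulting tile pattern is not a wildcard pattern. It has a synchronizing cylinder but no countable-state generator.

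## Appendix B: A Domain without Periodic Local Causal States

Reference [11] conjectured that defining domains as invariant sofic shifts is equivalent to defining them by periodic local causal-state fields. For general alphabets, the first property does not imply the second.

Let $\Phi$ apply Rule 90 separately to each layer of the alphabet $\{0,1\}^3$. Let $\Lambda$ consist of the configurations
$$x^r=(y^{r-1},y^r,y^{r+1}),\qquad y\in\{0,1\}^{\mathbb Z}.$$
This is an irreducible shift of finite type. It satisfies $\Phi(\Lambda)=\Lambda$, because Rule 90 is onto and commutes with the shift.

The symbol $x^r_t$ determines $y^r_{t+1}=y^{r-1}_t+y^{r+1}_t \pmod 2$. This bit is the middle layer of $x^r_{t+1}$, which lies in the future lightcone. So the local causal state at $(r,t)$ determines $y^r_{t+1}$, and the state field is aperiodic whenever $y$ is. The example does not decide the conjecture for elementary rules.

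## References

1. A. Rupe and J. P. Crutchfield, Algebraic theory of patterns as generalized symmetries, arXiv:2206.15050 (2022).
2. C. R. Shalizi, Optimal nonlinear prediction of random fields on networks, *Discrete Math. Theor. Comput. Sci. Proc.* AB, 11 (2003).
3. A. Rupe and J. P. Crutchfield, Local causal states and discrete coherent structures, *Chaos* 28, 075312 (2018).
4. S. Kass and K. Madden, A sufficient condition for non-soficness of higher-dimensional subshifts, *Proc. Amer. Math. Soc.* 141, 3803 (2013).
5. N. Ormes and R. Pavlov, Extender sets and multidimensional subshifts, *Ergodic Theory Dynam. Systems* 36, 908 (2016).
6. A. Callard, L. Paviet Salomon, and P. Vanier, Computability of extender sets in multidimensional subshifts: asymptotic growths, dynamical constraints, arXiv:2401.07549.
7. H. Berbee, Periodicity and absolute regularity, *Israel J. Math.* 55, 289 (1986).
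8. R. C. Bradley, A caution on mixing conditions for random fields, *Statist. Probab. Lett.* 8, 489 (1989).
9. D. Lind and B. Marcus, *An Introduction to Symbolic Dynamics and Coding* (Cambridge University Press, 1995).
10. J. E. Hanson and J. P. Crutchfield, The attractor-basin portrait of a cellular automaton, *J. Stat. Phys.* 66, 1415 (1992).
11. A. Rupe and J. P. Crutchfield, Spacetime symmetries, invariant sets, and additive subdynamics of cellular automata, arXiv:1812.11597.
12. R. Fischer, Sofic systems and graphs, *Monatsh. Math.* 80, 179 (1975).
13. E. F. Moore, Machine models of self-reproduction, *Proc. Sympos. Appl. Math.* 14, 17 (1962).
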